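\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Bohr}{{\rm Bohr}}
\newcommand{\rk}{{\rm rk}}

\title{Generic Partition Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call the equation $a_1x_1+\dots+a_nx_n=0$ over a field {\it $r$-regular} if every
$r$-colouring of the non-zero elements of the field yields a monochromatic solution.
The classical source of regularity is Rado's condition, that some of the coefficients
sum to zero. Over a large finite field, almost no equation satisfies it.

We show that almost every equation in four or more variables is nevertheless
$r$-regular. Of the $q^n$ equations over $\F_q$, only $O_{n,r}(q^3)$ fail to be
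$r$-regular. The exponent $3$ is best possible, because we also show that Rado's
boundedness conjecture holds for three variables, uniformly over all fields of a given
positive characteristic.
\end{abstract}

\section{Introduction}

In 1933 Rado \cite{R} determined which linear equations over the integers must have
monochromatic solutions. The question makes sense over any ring $R$ (all our rings
are commutative, with a $1$). We call the equation
\begin{equation}\label{eq}
a_1x_1+\dots+a_nx_n=0
\end{equation}
{\it $r$-regular} over $R$ if, however $R\setminus\{0\}$ is coloured with $r$ colours,
it has a solution in which all the $x_i$ have one colour. We call it {\it partition
regular} if it is $r$-regular for every $r$. An equation with non-zero integer
coefficients is partition regular over $\Z$ exactly when it satisfies {\it Rado's
condition}, that some subset sum of the coefficients is zero. Here and below, subset
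sums are taken over non-empty sets.

For inhomogeneous systems the choice of ring makes no difference: Leader and Russell
\cite{LR} showed that Rado's criterion for these, the existence of a constant solution,
is correct over every ring. Less is known in the homogeneous case. Bergelson, Deuber,
Hindman and Lefmann \cite{BDHL} gave a sufficient condition valid in all rings, and
Byszewski and Krawczyk \cite{BK} solved the problem for integral domains and for
noetherian rings. In each of these results, partition regularity comes from a subset
sum that is zero or a zero-divisor. Beyond the noetherian case a new issue appears. An
equation is partition regular over an infinite product of fields as soon as, for each
$r$, it is $r$-regular over one of the factors. So one has to understand
$r$-regularity for fixed $r$, uniformly in the field and in the coefficients.

This is an old problem in its own right. Rado's boundedness conjecture \cite{R} asserts
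that, for $r$ large in terms of $n$ alone, every $r$-regular equation over the integers
is partition regular. Fox and Kleitman \cite{FK} proved this for $n=3$. They also
proposed a modular version (\cite[Conjecture 5]{FK}; see also \cite{M}), which for
prime moduli says that, for $r$ large in terms of $n$, an equation that is $r$-regular
over $\F_p$ must satisfy Rado's condition in $\F_p$. In the other direction, Sanders
\cite{Sa} showed that an equation with non-zero coefficients that satisfies Rado's
condition is $r$-regular over $\F_q$ once $q$ is large in terms of $r$. Of course, at
most $2^nq^{n-1}$ of the $q^n$ equations over $\F_q$ satisfy the condition.

We prove that for $n\geq4$ almost all the other equations are $r$-regular as well. For
every $n$ and $r$, the number of equations (\ref{eq}) over $\F_q$ that are not
$r$-regular is $O_{n,r}(q^3)$. Indeed, (\ref{eq}) is $r$-regular as soon as four of its
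coefficients satisfy no homogeneous polynomial relation of bounded degree and height.
In particular the modular conjecture fails for every $n\geq4$, and it fails for almost
every equation. For three variables we prove a result in the opposite direction: for
each prime $p$ there is an $r$ such that, over any field of characteristic $p$, every
$r$-regular equation in three variables satisfies Rado's condition. Hence neither
the exponent $3$ nor the number of variables $4$ can be lowered. It also follows that
a partition regular equation over a ring of characteristic $p$ can have all its subset
sums invertible if and only if $n\geq4$.

The starting point for both results is the colouring in \cite{LR}. If $\theta$ is an
additive character and we colour $x$ by the approximate values of
$\theta(a_1x),\dots,\theta(a_nx)$, then there are no monochromatic solutions among the
$x$ for which $\theta((a_1+\dots+a_n)x)$ is far from trivial. With three variables,
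many such partial colourings can be assembled into a single colouring. With four
variables, Fourier analysis shows that any obstruction is of roughly this kind, and we
may remove it by passing to a smaller Bohr set. This can expose a new obstruction, and
there is no evident reason for the process to stop. The main new idea is to choose the
Bohr set at random, from a distribution supplied by Brouwer's fixed point theorem, so
that the obstructions belonging to two independent choices do not coincide. An
algebraic lemma keeps the complexity of the fixed point bounded.

Section 2 treats three variables, and is independent of the rest of the argument.
Section 3 contains the algebraic lemma and a Fourier-analytic lemma. These are combined
in Section 4, and in Section 5 we deduce the results for general equations and for
rings.

\section{The result for three variables}

We work with modules, as this costs nothing extra.

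\begin{theorem}\label{three}
For every prime $p$ there is an $r$ with the following property. Let $M$ be a module
over a ring $R$ of characteristic $p$, and let $a_1,a_2,a_3\in R$ have all seven subset
sums invertible. Then $M\setminus\{0\}$ has an $r$-colouring with no monochromatic
solution to $a_1x_1+a_2x_2+a_3x_3=0$.
\end{theorem}

\begin{proof}
We first construct a filtration of a universal coefficient ring $S$, then colour the
dual of $S$, and finally colour $M$. Implied constants depend only on $p$. The standard
facts about surfaces that we use may be found in \cite{H}.

Let $A_1,A_2,A_3$ be coordinates on the projective plane in characteristic $p$, and put
$s_I=\sum_{i\in I}A_i$ for non-empty $I\subset\{1,2,3\}$. By a {\it ratio} we mean a
function $s_I/s_J$. Let $\Sigma$ consist of the ratios together with $g^2$, where
$$g=\frac{(A_1A_2A_3)^2}{s_{12}\,s_{13}\,s_{23}\,s_{123}^3}.$$
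Let $X_0$ be the complement of the seven lines $s_I=0$. By repeatedly blowing up points
outside $X_0$ we obtain a smooth projective surface $X$ on which the map $\Phi$ to
projective space with coordinates $\Sigma$ is a morphism. It is birational onto its
image. The letter $D$ will denote a component of $X\setminus X_0$, and $v_D$ the order
of vanishing along $D$. Fix a finite field $K$ over which all of this is defined, and
such that each $D$ has a $K$-point $z_D$ lying on no other component. Let $S$ be the
coordinate ring of $X_0$ over $K$. It is generated by the ratios.

Put $h_D=-\min_{f\in\Sigma}v_D(f)$. This is positive, since the image of $D$ in the
plane lies in one of the seven lines but not in all of them. The divisor
$\Delta=\sum h_DD$ is the pull-back of a hyperplane under $\Phi$. For a fixed divisor
$Z$ and all $m\geq0$, the Riemann--Roch theorem gives
\begin{equation}\label{rr}
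\dim H^0(m\Delta+Z)=\tfrac12m^2\Delta^2+m\,\Delta\cdot(Z-\tfrac12K_X)+O_Z(1),
\end{equation}
where $K_X$ is the canonical divisor. Indeed, $\Phi$ has only finitely many fibres of
positive dimension, so the higher cohomology has bounded dimension by the Leray
spectral sequence and Serre vanishing.

Given $D$, write $v=v_D$, and extend $v$ to forms by the normalisation
$\min_iv(A_i)=0$. Call $D$ {\it bad} if, for some ordering $i,j,l$ of $1,2,3$,
$$v(A_i)=v(A_j)<v(s_{ij})\quad\text{and}\quad v(A_i)\leq v(A_l)\leq v(s_{ij}).$$
In that case $v(A_i)=0$ and $v(s_{123})\geq v(A_l)$, so that
$$v(g)\leq-v(s_{12})-v(s_{13})-v(s_{23})-v(s_{123})\leq-\max_Iv(s_I)<0.$$
Thus $v(g^2)$ is smaller than the value of $v$ on any ratio. Hence $\Phi$ contracts
$D$ to a point, and $\Delta\cdot D=0$.

Let $V_m=H^0(m\Delta)$. Then $0=V_{-1}\subset V_0\subset V_1\subset\cdots$, the union
of these spaces is $S$, and multiplication by a ratio sends $V_m$ into $V_{m+1}$. For
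$D$ not bad, put
$$W_{m,D}=H^0((m-1)\Delta+h_DD),\qquad W'_{m,D}=H^0((m-2)\Delta+2h_DD).$$
We have $W'_{m,D}\subset W_{m,D}\subset V_m$, and
\begin{equation}\label{mult}
\rho W'_{m,D}\subset W_{m,D}\quad\text{for every ratio $\rho$ with $v_D(\rho)\geq0$.}
\end{equation}
By (\ref{rr}), the images of $W_{m,D}$ and of $W'_{m,D}$ in $V_m/V_{m-1}$ both have
dimension $mh_D\,\Delta\cdot D+O(1)$. The images of the various $W_{m,D}$ are
independent, as one sees from the orders of the poles. Since bad components have
$\Delta\cdot D=0$, their sum has dimension $m\Delta^2+O(1)$, and so it has bounded
codimension in $V_m/V_{m-1}$.

Let $\tau$ be a local equation for $D$ at $z_D$. For a non-zero function $f$, let
$\nu_D(f)\in\Z^2$ have first coordinate $v_D(f)$ and second coordinate the order at
$z_D$ of the restriction of $f\tau^{-v_D(f)}$ to $D$. With the lexicographic order this
is a valuation with residue field $K$, so the number of values that it takes on a
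finite-dimensional space is the dimension of that space. For a ratio $\rho$ we have
$\nu_D(\rho)=(v_D(\rho),0)$. Call the values of $\nu_D$ on $W_{m,D}\setminus V_{m-1}$
{\it positions}. They are just the values on $W_{m,D}$ with first coordinate in
$[-mh_D,-(m-1)h_D)$, and by the dimension count all but $O(1)$ of them are attained on
$W'_{m,D}$. For each position $\gamma$ choose $f_\gamma\in W_{m,D}$ with
$\nu_D(f_\gamma)=\gamma$, taking $f_\gamma\in W'_{m,D}$ when possible. We can now fix a
list $E_m$ of $O(1)$ elements of $V_m$ that spans $V_m$ modulo
$V_{m-1}+\sum_DW_{m,D}$ and contains every $f_\gamma$ that is not in the corresponding
$W'_{m,D}$.

Let $\phi:S\to K$ be a non-zero linear map. Its {\it level} is the least $m$ with
$\phi(V_m)\neq0$. We give $\phi$ a {\it witness} $f\in V_m$, satisfying $\phi(f)\neq0$,
and a {\it type}. If $\phi$ is non-zero on some member of $E_m$, then we take such a
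member as the witness, and its place in the list as the type. Otherwise we choose a $D$
that is not bad with $\phi(W_{m,D})\neq0$, and let $\gamma=\gamma(\phi)$ be the largest
value of $\nu_D$ on $\{f\in W_{m,D}:\phi(f)\neq0\}$. Then $\gamma$ is a position and
$\phi(f_\gamma)\neq0$, so that $f_\gamma\in W'_{m,D}$. We take $f_\gamma$ as the
witness, and the pair $(D,\,v_D(f_\gamma)+mh_D)$ as the type. Colour $\phi$ by the
parity of its level, its type, and all the values $\phi(fA_i/s_I)$, where $f$ is its
witness. This uses $O(1)$ colours.

Suppose that $\phi_1,\phi_2,\phi_3$ are not all zero and that the non-zero ones have
the same colour. We claim that
\begin{equation}\label{nosol}
\sum_{i=1}^3\phi_i(fA_i/s_I)\neq0\quad\text{for some $f\in S$ and some $I$.}
\end{equation}
It is enough to find $I$ such that the $\phi_i$ with $i\in I$ have a common witness
$f$, while $\phi_j(fA_j/s_I)=0$ for $j\notin I$. For then, by the choice of colouring,
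the sum equals $\phi_i(f)$ for any $i\in I$.

Let $m$ be the least level that occurs, and $I_0$ the set of indices having this level.
For $j\notin I_0$, the map $\phi_j$ vanishes on $V_{m+1}$. So if the type is a place in
$E_m$ we may take $I=I_0$. Otherwise the type specifies a component $D$, and the
$\gamma(\phi_i)$ with $i\in I_0$ have the same first coordinate. Let $I_1$ be the set
of $i\in I_0$ with $v_D(A_i)$ least, and let $I$ be the set of $i\in I_1$ with
$\gamma(\phi_i)$ greatest. These $\phi_i$ have a common witness $f\in W'_{m,D}$. Take
$j\in I_0\setminus I$, and put $\rho=A_j/s_I$. If $v_D(s_I)=v_D(A_i)$ for $i\in I$,
then either $v_D(\rho)>0$, or $v_D(\rho)=0$ and $j\in I_1$. If instead
$v_D(s_I)>v_D(A_i)$, then $|I|=2$, and $v_D(\rho)>0$ because $D$ is not bad. In all
cases $\nu_D(\rho f)>\gamma(\phi_j)$, and $\rho f\in W_{m,D}$ by (\ref{mult}). Thus
$\phi_j(\rho f)=0$, which proves (\ref{nosol}).

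Finally, $M$ embeds in $K\otimes_{\F_p}M$, which is an $S$-module via
$A_i\mapsto a_i$. Well-order the $K$-linear functionals $\lambda$ on this module. For
$x\neq0$ take the first $\lambda$ with $\lambda(Sx)\neq0$, and give $x$ the colour of
the map $f\mapsto\lambda(fx)$. Given a monochromatic solution, let $\lambda$ be the
earliest of its three functionals. Then the maps $\phi_i(f)=\lambda(fx_i)$ contradict
(\ref{nosol}).
\end{proof}

For a single witness $f$, recording the values $\phi(fA_i/s_I)$ is the product
colouring of Leader and Russell \cite{LR}, which is itself related to a colouring of
Straus \cite{St}. The purpose of the surface is to arrange that the variables which
matter share a witness.

\section{Two lemmas}

For a subset $U$ of a field, write $[U]_h$ for the set of sums of at most $h$ elements
of $U\cup-U$, with repetitions and the empty sum allowed. We call a quadruple
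$a_1,a_2,a_3,a_4$ in a field $F$ {\it $T$-generic} if $P(a_1,a_2,a_3,a_4)\neq0$ for
every homogeneous integer polynomial $P$ that has degree at most $T$, has coefficients
in $[-T,T]$, and is not the zero polynomial over $F$. Note that this forces $|F|\geq T$.

We split the indices into two {\it blocks}, $\{1,2\}$ and $\{3,4\}$. We write
$$s=a_1+a_2,\qquad t=a_3+a_4,$$
and $s_B$ for whichever of these belongs to the block $B$. Each index $i$ has a partner
$i^*$ in the other block, given by $1^*=3$, $2^*=4$, $3^*=1$ and $4^*=2$.

Say that a finite set $\Omega\subset F$ is {\it $(k,H)$-generated} if it has an
ordering, and a subset $\sigma$ of at most $k$ {\it seeds}, such that every
$u\in\Omega\setminus\sigma$ has one of the following forms for some block $B$ and some
$f\in F$. Here $\Omega_u$ is the set of elements that come before $u$.
\begin{enumerate}
\item[(i)] $u=s_Bf$, where $a_if$ and $a_{i^*}f$ lie in $[\Omega]_{4H}$ for some $i$.
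\item[(ii)] $u=z+s_Bf$, where $z\in\sigma$ and
$f\in a_i^{-1}[\Omega_u]_{4H}+a_{i^*}^{-1}[\Omega]_{4H}$ for both $i\in B$.
\end{enumerate}
The definition allows an element to be justified in part by later elements. The first
lemma says that, even so, such a set cannot sustain itself beyond a certain size. It is
important that $d$ depends on neither $H$ nor $M$.

\begin{lemma}\label{growth}
For every $k\geq1$ there is a $d\geq k$ with the following property. For all $H\geq3$
and $M$ there is a $T$ such that, if $a_1,a_2,a_3,a_4$ is $T$-generic and $\Omega$ is
a $(k,H)$-generated set with $|\Omega|\leq M$, then $|[\Omega]_h|\leq(hH)^d$ for all
$h\geq1$.
\end{lemma}

\begin{proof}
It is enough to prove the bound, with no restriction on $|\Omega|$, when $a_1\neq0$ and
$a_2/a_1$, $a_3/a_1$, $a_4/a_1$ are algebraically independent over the prime field
$F_0$. Indeed, suppose that for some $H$ and $M$ there is a counterexample for every
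$T$, and take a non-principal ultraproduct. In it the three quotients are algebraically
independent, and the limit set $\Omega$ is finite and $(k,H)$-generated. The
$\Z$-linear relations among the elements of $\Omega$ form a finitely generated group,
so almost all of the counterexamples are images of $\Omega$ under homomorphisms of the
group that it generates. They therefore satisfy the bound after all.

For a subfield $E$, write $\rk(E)$ for the dimension of the $E$-span of $\Omega$. Let
$V$ be the $F_0$-span of $\Omega$. Fix $i\in\{1,2\}$ and $j\in\{3,4\}$, and put
$\alpha=s/a_j$ and $\beta=t/a_i$. These are algebraically independent, and we claim
that
\begin{equation}\label{rank}
\rk(F_0(\alpha,\beta))\leq3k.
\end{equation}
Let $R$ be the localisation of $F_0[\alpha,\beta]$ at the ideal $(\alpha,\beta)$, and
let $\m$ be its maximal ideal. The module $\Lambda=Ra_i+Ra_j$ contains all four
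coefficients, and $s,t\in\m\Lambda$. By Nakayama's lemma we have
$\Lambda=Ra_1+Ra_3=Ra_2+Ra_4$, and $\Lambda^2$ is generated by $a_1a_3$, $a_3a_4$ and
$a_1a_2$. Consider the finitely generated $R$-modules
$$Q=\Lambda^2\Omega,\qquad Q'=\Lambda^2\sigma+\m Q.$$
If we show that $Q=Q'$, then Nakayama's lemma gives $Q=\Lambda^2\sigma$, and
(\ref{rank}) follows.

If $u$ is a seed then $\Lambda^2u\subset Q'$. The same holds if $u$ has the form (i),
since then $\Lambda f\subset RV$ and $s_B\in\m\Lambda$. If $u$ has the form (ii) then,
whichever block is involved,
\begin{equation}\label{both}
f\in(a_1^{-1}V+a_3^{-1}V)\cap(a_2^{-1}V+a_4^{-1}V).
\end{equation}
Hence $a_1a_3f\in\Lambda V$, and so $a_1a_3s_Bf\in\m Q$. This shows that
$a_1a_3V\subset Q'$, and therefore also that $a_1a_4V$ and $a_2a_3V$ lie in $Q'$.

Next we show that $a_3a_4u\in Q'$ for all $u\in\Omega$, by induction along the
ordering. Only the form (ii) needs attention. If $B=\{3,4\}$, then
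$a_3a_4tf=\beta a_3a_4a_if$, which lies in $\m Q$ by (\ref{both}). If $B=\{1,2\}$, then
$$sf=a_1f+a_2f=u_1+u_2+\frac{a_1}{a_3}y_1+\frac{a_2}{a_4}y_2,$$
with $u_1,u_2\in[\Omega_u]_{4H}$ and $y_1,y_2\in V$. After multiplication by $a_3a_4$,
the first two terms lie in $Q'$ by induction, and the last two by the previous
paragraph. Exchanging the blocks gives $a_1a_2u\in Q'$ in the same way. So $Q=Q'$, and
(\ref{rank}) is proved.

If $x,y$ are algebraically independent over a subfield $E$, then
\begin{equation}\label{prod}
\rk(E)\leq\rk(E(x))\,\rk(E(y)).
\end{equation}
To see this, choose a basis $e_1,\dots,e_l$ of the $E(x,y)$-span of $\Omega$ in which
the elements of $\Omega$ have coordinates in $E[x,y]$. Order the monomials $x^ay^be_c$
lexicographically. The $E$-span of $\Omega$ has exactly $\rk(E)$ leading monomials.
Elements whose leading monomials have different pairs $(b,c)$ are independent over
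$E(x)$, so at most $\rk(E(x))$ such pairs occur. Likewise at most $\rk(E(y))$ pairs
$(a,c)$ occur, and (\ref{prod}) follows.

Now $s/a_3$, $t/a_1$, $t/a_2$ are algebraically independent, since they generate all
the quotients of the coefficients. So (\ref{rank}) and (\ref{prod}) give
$\rk(F_0(s/a_3))\leq(3k)^2$. By symmetry $\rk(F_0(t/a_1))\leq(3k)^2$, and one more use
of (\ref{prod}) gives $\dim V\leq(3k)^4$.

It remains to turn this into a bound on size. Let $\Gamma$ be the set of the eight
quotients $s_B/a_i$. Define a decreasing sequence of spaces by $V_0=V$ and
$V_{j+1}=V\cap\sum_{\gamma\in\Gamma}\gamma V_j$. The set $\Gamma$ lies in the maximal
ideal of the localisation of $F_0(a_3/a_1)[s/a_1,t/a_1]$ at $(s/a_1,t/a_1)$. So
Nakayama's lemma shows that $V_{j+1}=V_j$ only if $V_j=0$. Hence $V_j=0$ for
$j=(3k)^4$.

Let $n_j(h)$ be the number of cosets of $V_j$ that meet $[\Omega]_h$. By (i) and (ii),
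each element of $[\Omega]_h$ can be written as $z+\sum_{\gamma\in\Gamma}\gamma y_\gamma$,
with $z\in[\sigma]_h$ and $y_\gamma\in[\Omega]_{4Hh}$. Its coset modulo $V_{j+1}$ is
determined by $z$ and the cosets $y_\gamma+V_j$. Thus
$$n_0(h)=1,\qquad n_{j+1}(h)\leq(2h+1)^k\,n_j(4Hh)^8.$$
It follows that $n_j(h)\leq(hH)^{d_j}$, where $d_0=0$ and $d_{j+1}=k+32d_j$. We take
$d=d_j$ with $j=(3k)^4$.
\end{proof}

The use of $\Omega_u$ in (ii) is essential. With $\Omega$ in its place, the sets
$\{a_1(s/a_1)^j:0\leq j\leq M\}$ would need only one seed.

From now on $F$ is finite, and $\chi$ is a non-trivial additive character of $F$. We
write $\hat\psi(\xi)=\E_x\psi(x)\chi(-\xi x)$, and similarly for functions on $F^2$.
Thus $\|\psi\|^2=\E|\psi|^2=\sum|\hat\psi|^2$. Convolutions are defined by sums, and a
non-negative function will also be regarded as a measure. Put
$$\Bohr(U,\epsilon)=\{x\in F:|\chi(ux)-1|\leq\epsilon\text{ for all }u\in U\},$$
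and $\Bohr(U)=\Bohr(U,1/10)$. Once $d$ and $H$ have been fixed, we call $U$ {\it small}
if $|[U]_h|\leq(hH)^d$ for all $h\geq1$. Subsets of small sets are small.

Fourier analysis on Bohr sets goes back to Bourgain \cite{B}, and has been applied to
equations satisfying Rado's condition by Cwalina and Schoen \cite{CS} and Sanders
\cite{Sa}, among others. We need a version in which the constants in (b) and (d) below
do not depend on $d$.

\begin{lemma}\label{fourier}
Given positive integers $r$ and $d$, let $L$ be a sufficiently large integer, put
$H=L^6$, and let $|F|$ be sufficiently large in terms of $L$ and $d$. Let
$F\setminus\{0\}$ be $r$-coloured, and let $U$ be small. Then there are a colour class
$C$ that meets $\Bohr(U)$, a function $\Theta$ on $F^2$ supported on $C\times C$, and
even functions $\mu,\kappa:F\to[0,\infty)$, such that the following hold with
$G=\hat\Theta$ and $g=\mu*\kappa$.
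\begin{enumerate}
\item[(a)] $\mu(F)\leq1$, $\kappa\leq\kappa(0)=1$, $\hat\kappa\geq0$ and
$\kappa(F\setminus[U]_H)\leq1/L$.
\item[(b)] $g\geq\kappa/(8r^2)$.
\item[(c)] $|G(y,y')|^2\leq g(y)g(y')$ and $G(y,y')=G(y',y)$ for all $y,y'$.
\item[(d)] If $y+y'\in U$ then $|G(y,y')-g(y)|\leq g(y)/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants here depend only on $d$. Write $|u|_U$ for the least $h\geq0$ with
$u\in[U]_h$, or $\infty$ if there is none. Put $\ell=26d$, and for $R=L^2$ and $R=L^5$
let $\omega_R(u)=(1+|u|_U/R)^{-\ell}$. Then
\begin{equation}\label{lip}
\omega_R(u+v)\leq(1+|v|_U/R)^\ell\,\omega_R(u).
\end{equation}
Since $U$ is small and $RL\leq H$, summing over dyadic ranges gives
\begin{equation}\label{tail}
\sum_{|u|_U>RL/2}\omega_R(u)\leq\sum_{j\geq0}(2^jH^2)^d(2^{j-1}L)^{-\ell}=O(L^{-14d}),
\end{equation}
and hence also $\omega_R(F)=O(L^{12d})$.

Let $\kappa$ be $\omega_{L^5}*\omega_{L^5}$ divided by its value at $0$, which is at
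least $1$. Then $\hat\kappa\geq0$, so $\kappa\leq\kappa(0)=1$. By (\ref{tail}), the
mass of $\kappa$ outside $[U]_H$ is $O(L^{-2d})$. Also $\kappa$ satisfies (\ref{lip})
with $R=L^5$.

Let $\omega$ be the restriction of $\omega_{L^2}$ to $[U]_{L^3}$, scaled to have total
mass $1$, and put $\rho(x)=\sum_u\omega(u)\chi(ux)$. For $v\in U$, (\ref{lip}) and
(\ref{tail}) give
$$|\rho(x)|\,|\chi(vx)-1|\leq\sum_u|\omega(u+v)-\omega(u)|=O(L^{-2}).$$
So $|\rho|\leq1/2$ outside $\Bohr(U,1/L)$. The real function $w=\rho^L$ has $w(0)=1$,
and $\hat w$ is supported on $[U]_{L^4}$, so $\|w\|^2\geq L^{-10d}$ by Cauchy--Schwarz.
The points outside $\Bohr(U,1/L)\setminus\{0\}$ contribute at most
$4^{-L}+1/|F|\leq\|w\|^2/2$ to $\|w\|^2$. Hence there is a colour class $C$ such that
$C_0=C\cap\Bohr(U,1/L)$ contributes at least $\|w\|^2/(2r)$.

Put $\psi=1_{C_0}w/\|w\|$ and $\mu=|\hat\psi|^2$. Then (a) holds. Since
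$\langle\psi,w\rangle\geq\|w\|/(2r)$, we have $\mu([U]_{L^4})\geq1/(4r^2)$. For
$\xi\in[U]_{L^4}$ we have $\kappa(y-\xi)\geq\kappa(y)/2$ by (\ref{lip}), and (b)
follows.

Now let $\Theta(x,x')=\psi(x)\psi(x')\sum_u\kappa(u)\chi(u(x'-x))$, so that
$$G(y,y')=\sum_u\kappa(u)\hat\psi(y+u)\hat\psi(y'-u).$$
This gives (c), by Cauchy--Schwarz and the fact that $\kappa$ is even.

For (d), fix $y$ and $y'$ with $v=y+y'\in U$, and write $\chi_v(x)=\chi(vx)$. Consider
the semi-inner product
$$\langle\phi,\phi'\rangle_*=\sum_u\kappa(u)\hat\phi(y+u)\overline{\hat{\phi'}(y+u)}.$$
We have $g(y)=\|\psi\|_*^2$ and, as $\psi$ is real,
$G(y,y')=\langle\psi,\psi\chi_v\rangle_*$. By (\ref{lip}),
$\|\psi\chi_v^j\|_*\leq(1+|j|/L)^\ell\|\psi\|_*$ for every integer $j$. We finish with
Wiener's cut-off argument. Fix a smooth function $\phi_0$, supported in $(-3,3)$ and
equal to $1$ on $[-2,2]$, and expand
$$(1-e^{i\vartheta})\phi_0(L\vartheta)=\sum_jc_je^{ij\vartheta}\qquad(|\vartheta|\leq\pi).$$
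The left side is supported on an interval of length $6/L$, and its $m$th derivative is
$O(L^{m-1})$ for $m\leq\ell+2$. So $c_j=O(L^{-2}(1+|j|/L)^{-\ell-2})$. Since $\psi$ is
supported on $\Bohr(U,1/L)$, we have $\psi-\psi\chi_v=\sum_jc_j\psi\chi_v^j$. Hence
$\|\psi-\psi\chi_v\|_*=O(1/L)\|\psi\|_*$, which gives (d).
\end{proof}

\section{The result for four variables}

For a generic quadruple, we show that the monochromatic values of
$a_1x_1+\dots+a_4x_4$ include a whole Bohr set, and so in particular include $0$. The
set $Z$ will let us add further variables later.

\begin{theorem}\label{four}
For all $r$ and $k_0$ there are $T$ and $M$ with the following property. Let
$a_1,a_2,a_3,a_4$ be $T$-generic in a finite field $F$, let $F\setminus\{0\}$ be
$r$-coloured, and let $Z\subset F$ have at most $k_0$ elements. Then there are a colour
class $C$ that meets $\Bohr(Z)$ and a set $E$ of at most $M$ elements such that
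$$\Bohr(E)\subset a_1C+a_2C+a_3C+a_4C.$$
\end{theorem}

\begin{proof}
Put
$$\delta=(2000r^4)^{-2},\qquad\eta=\delta/(20r),\qquad k=k_0+2\eta^{-2}.$$
Take $d$ from Lemma \ref{growth}, then $L\geq2/\eta$ and $H=L^6$ from Lemma
\ref{fourier}, and put $M=H^d+1$. Finally take $T$ as in Lemma \ref{growth}, and so
large that Lemma \ref{fourier} applies to $F$. Every small set has at most $H^d$
elements, and $Z$ is small because $d\geq k_0$. For each small $U$, fix objects
$C_U,\Theta_U,\mu_U,\kappa_U$ as in Lemma \ref{fourier}.

\medskip\noindent{\it The fixed point.}
Let $\pi$ be a probability distribution on the small sets. Put
$\bar\mu=\sum_U\pi(U)\mu_U$, and for $\theta>0$ let $Y_\theta$ be the set of points
that belong to a $\pi$-random set with probability greater than $\theta$. For
$U\subset F$, $f\in F$ and $1\leq i\leq4$, put
$$P_i(f,U,\theta)=a_{i^*}f+\frac{a_{i^*}}{a_i}[U]_{2H}+[Y_\theta]_H.$$
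Let $U_\theta=U_\theta(\pi)$ be the least set $U$ that contains $Z$ and obeys the
following two rules.
\begin{enumerate}
\item[(R1)] If $a_if$ and $a_{i^*}f$ lie in $[Y_\theta]_H$ for some $i$, then
$sf,tf\in U$.
\item[(R2)] If $B$ is a block and $\bar\mu(P_i(f,U,\theta))>\theta$ for both $i\in B$,
then $s_Bf\in U$.
\end{enumerate}
The hypotheses of the rules stay true when $U$ grows or $\theta$ decreases. So
$U_\theta$ exists, it can be built from $Z$ by adding one element at a time as the
rules demand, and it shrinks as $\theta$ increases.

If $\|\pi-\pi'\|_1\leq\epsilon$, then the hypothesis of either rule for
$(\pi',\theta+\epsilon)$ implies its hypothesis for $(\pi,\theta)$, and likewise with
$\pi$ and $\pi'$ exchanged. Thus, for $\theta>\epsilon$,
$$U_{\theta+\epsilon}(\pi)\subset U_\theta(\pi')\subset U_{\theta-\epsilon}(\pi).$$
As $U_\theta(\pi)$ changes at most $|F|$ times, we have $U_\theta(\pi')=U_\theta(\pi)$
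for all $\theta>\epsilon$ outside a set of measure at most $2|F|\epsilon$. Now choose
$\theta$ uniformly from $[\eta,2\eta]$, and consider the random set that equals
$U_\theta$ if this is small, and equals $Z$ otherwise. We have just seen that its
distribution depends continuously on $\pi$. By Brouwer's fixed point theorem we may
choose $\pi$ so that this distribution is $\pi$ itself.

\medskip\noindent{\it The sets $U_\theta$ are small.}
The sets in the support of $\pi$ form a chain. The largest of them, $\Omega_0$, is
small and contains $Y_\eta$. It is either $Z$ or some $U_\theta$ with $\theta\geq\eta$.
So we can build $U_\eta$ from $Z$ one element at a time, using the rules with parameter
$\eta$, in such a way that we pass through $\Omega_0$. We claim that every set $\Omega$
reached from $\Omega_0$ onwards is $(k,H)$-generated.

Order the elements as they were added. Since $Y_\eta\subset\Omega$, an element added by
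(R1) has the form (i). To a step that adds $s_Bf$ to the current set $U$ by (R2), attach
the rectangle $\prod_{i\in B}P_i(f,U,\eta)$, whose measure under $\bar\mu\times\bar\mu$
exceeds $\eta^2$. Call the step {\it fresh} if its rectangle is disjoint from those of
all earlier fresh steps for the same block. There are at most $\eta^{-2}$ fresh steps
for each block. We take as seeds the elements of $Z$ and the elements added at fresh
steps. If a step adding $s_Bf$ to $U$ is not fresh, then its rectangle meets that of an
earlier fresh step, which added $s_Bf'$ say. Hence
$$f-f'\in a_i^{-1}[U]_{4H}+a_{i^*}^{-1}[Y_\eta]_{2H}\quad\text{for both }i\in B,$$
and so $s_Bf=s_Bf'+s_B(f-f')$ has the form (ii). This proves the claim.

If one of these sets is small, then the next has at most $M$ elements, and so is small
by Lemma \ref{growth}. By induction $U_\eta$ is small. Hence so is every $U_\theta$
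with $\theta\geq\eta$, and $\pi$ is exactly the distribution of $U_\theta$ for $\theta$
uniform in $[\eta,2\eta]$.

\medskip\noindent{\it Two independent samples.}
Choose $\theta$ and $\theta'$ independently and uniformly from $[\eta,2\eta]$. Put
$U=U_\theta$ and $U'=U_{\theta'}$. Write $C,\Theta,G,\mu,\kappa,g$ for the objects
attached to $U$, and use dashes for those attached to $U'$. Call the pair {\it good} if
$\theta,\theta'>\eta+2\eta^2$. This has probability at least $1-4\eta$. For a good
pair, each element of $U\cup U'$ belongs to a $\pi$-random set with probability greater
than $2\eta$, so that
\begin{equation}\label{good}
U\cup U'\subset Y_\theta\cap Y_{\theta'}.
\end{equation}

For $i=1,2$ put
$$m_i(f)=g(a_if)\,g'(a_{i^*}f),\qquad N_i=\sum_f\kappa(a_if)\,\kappa'(a_{i^*}f)\geq1,$$
and set $m_{i^*}=m_i$ and $N_{i^*}=N_i$. For $i=1,2$ and any set $X\subset F$ we have
\begin{equation}\label{expand}
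m_i(X)=\sum_{\xi,\zeta}\mu(\xi)\mu'(\zeta)\sum_{f\in X}\kappa(a_if-\xi)\,\kappa'(a_{i^*}f-\zeta).
\end{equation}
Since $\kappa$ and $\kappa'$ and their Fourier transforms are non-negative, the inner
sum is at most $N_i$. In particular $m_i(F)\leq N_i$.

For $i=1,2$ let $X_i$ be the set of $f$ with $\bar\mu(P_i(f,U,\theta))\leq\theta$. For
$i=3,4$ define $X_i$ in the same way using $U'$ and $\theta'$. We claim that
\begin{equation}\label{light}
\E\bigl(1_{\rm good}\,m_i(X_i)/N_i\bigr)\leq3\eta\qquad(1\leq i\leq4).
\end{equation}
By symmetry we may take $i=1$. By Lemma \ref{fourier}(a), the inner sum in
(\ref{expand}) for $X=X_1$ is at most $2/L$ unless
\begin{equation}\label{hit}
a_1f-\xi\in[U]_H\quad\text{and}\quad a_3f-\zeta\in[U']_H\quad\text{for some }f\in X_1.
\end{equation}
Fix $\theta$ and $\xi$, and choose $f_0\in X_1$ with $a_1f_0-\xi\in[U]_H$. (If there is
no such $f_0$ then (\ref{hit}) never holds.) This choice does not involve $\theta'$.
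For a good pair, (\ref{hit}) and (\ref{good}) imply that $\zeta\in P_1(f_0,U,\theta)$.
The average of $\mu'$ over $\theta'$ is $\bar\mu$, which gives this set measure at most
$\theta$, because $f_0\in X_1$. So the expectation in (\ref{light}) is at most
$2\eta+2/L\leq3\eta$, as claimed.

By Markov's inequality, with probability at least $1-4\eta-12\eta/\delta>1-1/r$ the
pair is good and satisfies
\begin{equation}\label{delta}
m_i(X_i)\leq\delta N_i\qquad(1\leq i\leq4).
\end{equation}
On the other hand $C$ and $C'$ are independent and identically distributed, so they are
equal with probability at least $1/r$. We may therefore fix a good pair that satisfies
(\ref{delta}) and has $C=C'$. Since $Z\subset U$, the class $C$ meets $\Bohr(Z)$.

\medskip\noindent{\it Counting solutions.}
Let $E=\{f:sf\in U,\ tf\in U'\}$, so that $|E|\leq|U|\leq M$. Given $b\in\Bohr(E)$, put
$$J(f)=\chi(fb)\,G(a_1f,a_2f)\,G'(a_3f,a_4f).$$
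By orthogonality, $\sum_fJ(f)$ is $|F|^{-3}$ times the sum of
$\Theta(x_1,x_2)\Theta'(x_3,x_4)$ over all solutions of $a_1x_1+\dots+a_4x_4=b$. So it
is enough to show that $\sum_fJ(f)\neq0$. Write $N=\max(N_1,N_2)$.

Let $i$ be $1$ or $2$. For $f\in E$, Lemma \ref{fourier}(d) and the symmetry of $G$ and
$G'$ show that $J(f)$ is $m_i(f)$ times three factors, each within $1/10$ of $1$. Hence
${\rm Re}\,J(f)\geq m_i(f)/2$. By (\ref{good}) and (R1), the set $E$ contains every $f$
with $a_if\in[U]_H$ and $a_{i^*}f\in[U']_H$. So parts (a) and (b) of the lemma give
$m_i(E)\geq(N_i-2/L)/(64r^4)\geq N_i/(128r^4)$. As this holds for both values of $i$,
$${\rm Re}\sum_{f\in E}J(f)\geq\frac{N}{256r^4}.$$

By (R2), every $f\notin E$ lies in one of the four sets $X_i$. By part (c) of the lemma,
$|J(f)|^2\leq m_1(f)m_2(f)$. So Cauchy--Schwarz and (\ref{delta}) give
$$\sum_{f\notin E}|J(f)|\leq\sum_{i=1}^4\sqrt{m_1(X_i)\,m_2(X_i)}
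\leq4\sqrt\delta\,N=\frac{N}{500r^4}.$$
Thus $\sum_fJ(f)\neq0$, as required.
\end{proof}

\section{The result for general equations}

We can now prove the main theorem.

\begin{theorem}\label{main}
For every $r$ there are $T$ and $c$ such that the following hold for every $n\geq4$ and
every finite field $\F_q$.
\begin{enumerate}
\item[(a)] If some four of $a_1,\dots,a_n\in\F_q$ form a $T$-generic quadruple, then
the equation $a_1x_1+\dots+a_nx_n=0$ is $r$-regular over $\F_q$.
\item[(b)] At most $\binom n3c^{n-3}q^3$ of the $q^n$ equations in $n$ variables over
$\F_q$ fail to be $r$-regular.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), we may suppose that the generic quadruple is $a_1,a_2,a_3,a_4$. Put
$a=a_5+\dots+a_n$, and fix an $r$-colouring. Start with $Z_0=\emptyset$. For
$j=0,\dots,r$ in turn, apply Theorem \ref{four} to $Z_j$ to obtain $C_j$ and $E_j$, and
put $Z_{j+1}=Z_j\cup aE_j$. The sizes of these sets are bounded in terms of $r$, so one
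value of $T$ serves for all the steps. There are $j<j'$ with $C_j=C_{j'}$. Pick
$x\in C_{j'}\cap\Bohr(Z_{j'})$. Since $aE_j\subset Z_{j'}$, we have
$$-ax\in\Bohr(E_j)\subset a_1C_j+a_2C_j+a_3C_j+a_4C_j.$$
Taking $x_5=\dots=x_n=x$ gives a monochromatic solution.

For (b), let $P$ be the product of all the polynomials in the definition of
$T$-generic. It is non-zero over $\F_q$, and its degree is at most some $c=c(r)$. By
(a), the set $S\subset\F_q^n$ of equations that are not $r$-regular is annihilated by
each of the polynomials obtained by substituting four of the $n$ coordinates, in
increasing order, into $P$. Fix a monomial order. The functions on $S$ are spanned by
those monomials that have all exponents less than $q$ and are not divisible by the
leading monomial of any of these polynomials. Such a monomial has at most three
exponents that are $c$ or more. Hence $|S|\leq\binom n3c^{n-3}q^3$.
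\end{proof}

The exponent in (b) is sharp. Indeed, fix $p$ and take $r$ from Theorem \ref{three}.
When $q$ is a power of $p$, at least $q^3-7q^2$ triples in $\F_q$ have no zero subset
sum. None of the corresponding equations is $r$-regular, and this remains so if we add
variables with coefficient zero.

Putting our two results together, we find exactly when partition regularity over a ring
of prime characteristic can occur with no trace of Rado's condition.

\begin{theorem}\label{rings}
Let $p$ be a prime. There is a ring of characteristic $p$ admitting a partition regular
equation in $n$ variables, all of whose subset sums are invertible, if and only if
$n\geq4$. The ring may be taken to be a product of finite fields.
\end{theorem}

\begin{proof}
Suppose that all the subset sums are invertible. If $n=1$ there is no non-zero solution.
If $n=2$ the non-zero solutions form a loopless graph of maximum degree at most $2$,
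which can be $3$-coloured. The case $n=3$ is Theorem \ref{three}.

Now let $n\geq4$. At most $2^nq^{n-1}$ equations over $\F_q$ have a zero subset sum. So
Theorem \ref{main} gives, for each $r$, a finite field $F_r$ of characteristic $p$ and
an $r$-regular equation over $F_r$ with no zero subset sum. Together these form an
equation over $R=\prod_rF_r$ whose subset sums are invertible. Any $r$-colouring of
$R\setminus\{0\}$ has a monochromatic solution inside the factor $F_r$.
\end{proof}

For such an equation and any $b\in R$, the inhomogeneous equation
$a_1x_1+\dots+a_nx_n=b$ has exactly one constant solution. Translating by it, we see
that every finite colouring of $R$ also admits a non-constant monochromatic solution.

We end by noting what is not settled here. The number of colours in Theorem \ref{three}
depends on $p$, so we have not decided the conjecture of Fox and Kleitman for three
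variables over $\F_p$ as $p\to\infty$, nor whether the exponent $3$ is sharp for prime
fields alone. Because of the ultraproduct in Lemma \ref{growth}, we give no explicit
bound for $T$. And we have treated only single equations. It would be interesting to
know whether almost every system of $m$ equations in $m+3$ variables over a large finite
field is $r$-regular.

\end{document}
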